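\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Pib}{\overline{\Pi}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{A short proof of the large deviation principle\\ for the periodic Toda chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grava, Guionnet, Kozlowski and Little proved a large deviation principle, with an explicit rate function, for the spectral measure of the Lax matrix of the periodic Toda chain in a generalised Gibbs ensemble. We give a short proof of their theorem, both for free and for vanishing total momentum, and without their hypothesis on the derivative of the potential. The proof fixes the Dirichlet spectrum and integrates out the logarithms of the Floquet multipliers. These are uniformly distributed and confined, up to negligible errors, to a box whose volume produces the rate function. No hyperelliptic integral or determinant has to be estimated.
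\end{abstract}

\tableofcontents

\section{Introduction}

The Toda chain \cite{Toda} is a system of particles on a line in which neighbours repel exponentially. Flaschka \cite{Flaschka} and Manakov \cite{Manakov} showed that its flow preserves the spectrum of a Jacobi matrix $\mathsf L$, the Lax matrix. Weighting the Liouville measure by $\exp\{-\operatorname{tr}V(\mathsf L)\}$ therefore gives an invariant measure for each confining function $V$. These measures are the generalised Gibbs ensembles. They are the local equilibria of generalised hydrodynamics; see \cite{SpohnBook} for this theory and \cite{AN} for recent rigorous progress.

Spohn \cite{Spohn20} computed the limiting eigenvalue distribution of $\mathsf L$ through a comparison with high-temperature $\beta$-ensembles. Guionnet and Memin \cite{GM} obtained a large deviation principle (LDP) whose rate function is not explicit. A closed formula was derived, at a physical level of rigour, by Doyon \cite{Doyon} and by Spohn \cite[Section 9.2]{SpohnBook}. The LDP with this explicit rate function was then proved for the periodic chain by Grava, Guionnet, Kozlowski and Little \cite{GGKL}, and we know of no other proof. They integrate out the Dirichlet spectrum, which leaves an $(N-1)$-fold hyperelliptic integral in the joint density of the eigenvalues. Bounding this integral from both sides, and then integrating the bounds, takes up most of their work.

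In this article we integrate in the other order. The Dirichlet spectrum interlaces with the spectrum of $\mathsf L$, so the two have essentially the same empirical measure and we may keep the former as our variable. What remains to be integrated out is flat, and a single partial fraction expansion gives matching upper and lower bounds on its volume.

Several ingredients are borrowed. The coordinates we use are the classical ones of van Moerbeke \cite{vM} and Flaschka--McLaughlin \cite{FM}; see also \cite{Ferguson}. They are recalled in \cite{GGKL}, together with the reconstruction of the characteristic polynomial by interpolation. The closest precursor of our method is Spohn's computation \cite[Section 9.2]{SpohnBook}. For an open chain with a special boundary potential, he integrates out the variables conjugate to the eigenvalues and obtains a product of Bessel functions $K_0$, whose logarithmic behaviour at the origin plays the part of the side lengths of our box. From \cite{GGKL} we keep the standard division into bounds on balls and exponential tightness, as well as two devices in the lower bound: sampling from a regular measure with a fourth moment estimate, and dilating a measure to make a constraint strict. No result of these papers is used in the proof.

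\subsection{Background}

Fix $\ell>0$ and $N\ge3$, and set
\[
n=N-1,\qquad \varepsilon_N=\e^{-N\ell/2},\qquad \upsilon_k=(-1)^{N-k}.
\]
The periodic chain has Hamiltonian $\sum_{j=1}^N(\frac12p_j^2+a_j^2)$, where $a_j=\e^{(q_j-q_{j+1})/2}$ and $q_{N+1}=q_1+N\ell$. Its periodic and antiperiodic Lax matrices $\mathsf L^\pm$ are symmetric, with diagonal entries $p_j$, off-diagonal entries $a_1,\dots,a_{n}$ and corner entries $\pm a_N$. Their characteristic polynomials are $P\mp2\varepsilon_N$ for one monic polynomial $P$. Deleting the first row and column leaves a matrix whose eigenvalues $x_1<\dots<x_n$ form the Dirichlet spectrum.

We shall only need the following description in terms of polynomials. Let $\R^N_<$ be the set of strictly increasing vectors. For $\lambda\in\R^N_<$ put
\[
P^+(z)=\prod_{k=1}^N(z-\lambda_k),\qquad P=P^++2\varepsilon_N,\qquad P^-=P^++4\varepsilon_N .
\]
Let $\mathcal A_N$ be the set of $\lambda\in\R^N_<$ for which $P^-$ has $N$ distinct real roots $\lambda_1^-<\dots<\lambda_N^-$. It is open. Writing $\lambda^+_k=\lambda_k$, the Dirichlet spectrum ranges, up to a null set, over
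\[
\mathcal D(\lambda)=\prod_{k=1}^n\big(\lambda_k^{\upsilon_k},\lambda_{k+1}^{\upsilon_k}\big).
\]

\subsection{Generalised Gibbs ensemble}

Let $\Delta(y)=\prod_{i<j}(y_j-y_i)$, and define on $\mathcal A_N$
\[
\mathcal I(\lambda)=\int_{\mathcal D(\lambda)}\frac{\Delta(x)}{\prod_{k=1}^n\sqrt{P^+(x_k)P^-(x_k)}}\,\dd x .
\]
In the ensemble studied in \cite{GGKL}, the eigenvalues of $\mathsf L^+$ have a density proportional to $\mathcal I(\lambda)\Delta(\lambda)\prod_k\e^{-V(\lambda_k)}$. The total momentum $\sum_k\lambda_k$ is either free or set to zero.

Let $\cM_1(\R)$ be the space of probability measures on $\R$ with the weak topology. Let $\cM_{1,\mathsf c}(\R)$ be the subspace of measures with finite first moment and mean zero. For $y\in\R^m$, write $L_y=\frac1m\sum_k\delta_{y_k}$ for the empirical measure.

\begin{defin}[Unconstrained and constrained models]
For a Borel set $E\subset\cM_1(\R)$, put
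\begin{equation}\label{eq:def}
\Pib_{N,\mathsf u}[E]=\frac{n!}{|\ln(2\varepsilon_N)|^{n}}\int_{\mathcal A_N}\mathcal I(\lambda)\,\Delta(\lambda)\,\e^{-\sum_{k=1}^NV(\lambda_k)}\,\mathbf 1_E(L_\lambda)\,\dd\lambda .
\end{equation}
Define $\Pib_{N,\mathsf c}[E]$ by inserting $\delta(\sum_k\lambda_k)$ in this integral, that is, by setting $\lambda_N=-\sum_{k\le n}\lambda_k$ and integrating over $\lambda_1,\dots,\lambda_n$. This measure is carried by $\cM_{1,\mathsf c}(\R)$.
\end{defin}

We treat the two models together. From now on $(\cX,\Pib_N)$ stands for either $(\cM_1(\R),\Pib_{N,\mathsf u})$ or $(\cM_{1,\mathsf c}(\R),\Pib_{N,\mathsf c})$.

\subsection{Statement of the result}

Our only hypothesis on the potential is the following.
\begin{itemize}
\item[(V)] $V:\R\to\R$ is continuous, and there are $\theta,c_0,C_0>0$ such that
\[
c_0|t|^\theta-C_0\le V(t)\le C_0(1+|t|^\theta)\qquad\text{for all }t\in\R .
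\]
In the constrained model, $\theta>1$.
\end{itemize}
This is equivalent to hypothesis (V2) of \cite{GGKL}. Their hypothesis (V1), which bounds $V'$ in terms of $V$, will not be needed.

If $\int V\dd\mu=+\infty$, set $I[\mu]=+\infty$. Otherwise set
\[
U^\mu(t)=\int\ln|t-y|\,\dd\mu(y),\qquad h_\mu=1+\frac2\ell\,U^\mu ,
\]
and, with $(u)_+=\max\{u,0\}$,
\begin{equation}\label{eq:rate}
I[\mu]=\int V\,\dd\mu-\int\ln(h_\mu)_+\,\dd\mu-\Ent[\mu].
\end{equation}
Here $\Ent[\mu]=-\int\ln\varrho\,\dd\mu$ if $\mu$ has a density $\varrho$, and $\Ent[\mu]=-\infty$ if it does not. The elementary inequalities
\begin{equation}\label{eq:log}
\ln|t-y|\le\ln(1+|t|)+\ln(1+|y|),\qquad -\varrho(t)\ln\varrho(t)\le|t|^\theta\varrho(t)+\e^{-|t|^\theta}
\end{equation}
show that each of the three terms in \eqref{eq:rate} lies in $(-\infty,+\infty]$. In particular, $I[\mu]<\infty$ if and only if $\mu$ has a density $\varrho$ and the functions $|t|^\theta$, $\ln(h_\mu)_+$ and $\ln\varrho$ are all $\mu$-integrable.

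The next statement is Theorem 1.7 of \cite{GGKL}, under the weaker hypothesis (V).

\begin{theorem}[LDP for the un-normalised mass function]\label{thm:main}
Assume \textup{(V)}. In both models, for every open set $O\subset\cX$ and every closed set $F\subset\cX$,
\[
\liminf_{N\to\infty}\frac1N\ln\Pib_N[O]\ge-\inf_OI,\qquad
\limsup_{N\to\infty}\frac1N\ln\Pib_N[F]\le-\inf_FI .
\]
\end{theorem}

\begin{prop}\label{prop:good}
Assume \textup{(V)}. The restriction of $I$ to $\cX$ is lower semi-continuous, has compact level sets, and has a finite infimum.
\end{prop}

Taking $O=F=\cX$ gives $\frac1N\ln\Pib_N[\cX]\to-\inf_\cX I$, and hence the following.

\begin{cor}[LDP for the normalised mass function]
The probability measures $\Pib_N/\Pib_N[\cX]$ satisfy an LDP on $\cX$ at speed $N$ with good rate function $I-\inf_\cX I$.
\end{cor}

\subsection{Heuristics and plan of the proof}

Attach to each Dirichlet eigenvalue $x_k$ the number $\nu_k>0$ defined by $|P(x_k)|=2\varepsilon_N\cosh\nu_k$; the Floquet multipliers at $x_k$ have modulus $\e^{\pm\nu_k}$. In the variables $x$, $\nu$ and $B=\sum_k\lambda_k$, the measure in \eqref{eq:def} is Lebesgue measure weighted by $\e^{-\sum V(\lambda_k)}$. Set
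\begin{equation}\label{eq:hk}
T=\frac{n\ell}2,\qquad h_k(x)=1+\frac2{\ell n}\sum_{j\ne k}\ln|x_k-x_j| .
\end{equation}
The residue of $P^+(z)/\prod_j(z-x_j)$ at $x_k$ has size about $\e^{\nu_k-Th_k}$. If one residue is large, some eigenvalue is large and the potential suppresses the configuration. If all residues are small, the eigenvalues stay bounded, and interlacing makes $\sum V(\lambda_k)$ close to $\sum V(x_k)$. So $\nu$ effectively ranges over the box $\prod_k(0,Th_k)$, and one expects
\[
\Pib_N[E]\approx\int_{L_x\in E}\ \prod_{k=1}^n(h_k(x))_+\,\e^{-V(x_k)}\,\dd x .
\]
Since $h_k(x)\approx h_\mu(x_k)$ when $L_x\approx\mu$, Sanov's theorem then suggests \eqref{eq:rate}.

We make this rigorous through three propositions. Let $d$ be the L\'evy metric on $\cM_1(\R)$. It metrises weak convergence and is at most the uniform distance between distribution functions. Let $\cB(\mu,\delta)$ be the open ball in $\cM_1(\R)$, and for $M\ge1$ let
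\[
K_M=\Big\{\sigma\in\cM_1(\R):\int|t|^\theta\,\dd\sigma(t)\le M\Big\}.
\]
This set is closed and tight, hence compact. By uniform integrability, $\sigma\mapsto\int f\dd\sigma$ is continuous on $K_M$ whenever $f$ is continuous and $f(t)=o(|t|^\theta)$ at infinity. Taking $f(t)=t$ shows that $K_M\cap\cX$ is compact in the constrained model too.

\begin{prop}[Lower bound on balls]\label{prop:lower}
For all $\mu\in\cX$ and $\delta>0$,
\[
\liminf_{N\to\infty}\frac1N\ln\Pib_N[\cB(\mu,\delta)]\ge-I[\mu].
\]
\end{prop}

\begin{prop}[Upper bound on balls]\label{prop:upper}
For all $\mu\in\cX$ and $M\ge1$,
\[
\lim_{\delta\searrow0}\limsup_{N\to\infty}\frac1N\ln\Pib_N[\cB(\mu,\delta)\cap K_M]\le-I[\mu].
\]
\end{prop}

\begin{prop}[Exponential tightness]\label{prop:tight}
For every large enough integer $M$,
\[
\limsup_{N\to\infty}\frac1N\ln\Pib_N[K_M^c]\le-\frac{c_0M}2 .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
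The bound for open sets is immediate from Proposition \ref{prop:lower}. Let $F\subset\cX$ be closed and let $A<\inf_FI$. By Proposition \ref{prop:upper}, the compact set $F\cap K_M$ is covered by finitely many sets $\cB(\mu,\delta)\cap K_M$, each of mass at most $\e^{-NA}$ for large $N$. With Proposition \ref{prop:tight}, this gives $\limsup_N\frac1N\ln\Pib_N[F]\le\max\{-A,-c_0M/2\}$. Let $M\to\infty$ and $A\nearrow\inf_FI$.
\end{proof}

Besides basic facts on weak convergence, we use two textbook results.
\begin{itemize}
\item \emph{Sanov's upper bound} \cite[Section 6.2]{DZ}. If $\gamma\in\cM_1(\R)$ and $F\subset\cM_1(\R)$ is closed, then $\limsup_n\frac1n\ln\gamma^{\otimes n}[L_x\in F]\le-\inf_FD(\,\cdot\,\|\gamma)$. The relative entropy $D(\,\cdot\,\|\gamma)$ is lower semi-continuous, has compact level sets, and vanishes only at $\gamma$.
\item \emph{The Berry--Esseen theorem} \cite[Section XVI.5]{Feller}. For i.i.d.\ centred variables with variance $s^2>0$ and finite third absolute moment, the distribution function of $(x_1+\dots+x_n)/(s\sqrt n)$ is uniformly within $C/\sqrt n$ of the standard Gaussian one, where $C$ depends only on their law.
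\end{itemize}
Throughout, $N$ is large, and $C$ denotes a positive constant which may change from line to line and depends only on $\ell$ and $V$. In Section \ref{sec:lowergood} it may also depend on $\mu$.

\section{Lower bound on balls}

The first two subsections concern fixed $N$ and will also be used for the upper bound.

\subsection{Exact formula for the mass function}

\begin{prop}\label{prop:flat}
The formulas
\[
2\varepsilon_N\cosh\nu_k=\upsilon_kP(x_k),\qquad B=\sum_{k=1}^N\lambda_k
\]
define a diffeomorphism $(\lambda,x)\mapsto(x,\nu,B)$ from $\{\lambda\in\mathcal A_N,\ x\in\mathcal D(\lambda)\}$ onto $\R^n_<\times(0,\infty)^n\times\R$. One has $\lambda_k<x_k<\lambda_{k+1}$ for every $k\le n$, and
\begin{equation}\label{eq:jac}
\dd x\,\dd\nu\,\dd B=\frac{\Delta(\lambda)\,\Delta(x)}{\prod_{k=1}^n\sqrt{P^+(x_k)P^-(x_k)}}\,\dd\lambda\,\dd x .
\end{equation}
\end{prop}

\begin{proof}
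The monic polynomial $P^{\upsilon_k}=P-2\upsilon_k\varepsilon_N$ has sign $\upsilon_k$ between its $k$-th and $(k+1)$-th roots. Thus $\upsilon_kP>2\varepsilon_N$ on the $k$-th interval of $\mathcal D(\lambda)$, and $\nu_k>0$ is well defined. By Rolle's theorem this interval contains the $k$-th root of $P'$. Consecutive intervals are disjoint, since $P$ has opposite signs on them. Hence $x\in\R^n_<$.

Conversely, fix $(x,\nu,B)$. By Lagrange interpolation, exactly one polynomial of the form $P(z)=z^N-Bz^{n}+\cdots$ takes the value $2\upsilon_k\varepsilon_N\cosh\nu_k$ at $x_k$ for all $k\le n$. Both $P-2\varepsilon_N$ and $P+2\varepsilon_N$ have sign $\upsilon_k$ at $x_k$, sign $\upsilon_0$ near $-\infty$ and sign $\upsilon_N$ near $+\infty$. So each has exactly one root in each of the $N$ intervals cut out by $x_1,\dots,x_n$. This proves that $\lambda\in\mathcal A_N$, that $\lambda_k^\pm<x_k<\lambda_{k+1}^\pm$, and that the map is bijective.

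For the Jacobian we may keep $x$ fixed. The map from the roots $\lambda$ to the $N$ non-leading coefficients of $P^+$, or equivalently of $P$, has the classical Jacobian $\pm\Delta(\lambda)$. The map from these coefficients to $(P(x_1),\dots,P(x_n),B)$ is affine, and its determinant is the Vandermonde determinant $\pm\Delta(x)$. Finally,
\[
\Big|\frac{\dd P(x_k)}{\dd\nu_k}\Big|=2\varepsilon_N\sinh\nu_k=\sqrt{P^+(x_k)P^-(x_k)} .
\]
Together these give \eqref{eq:jac}. The Jacobian does not vanish, so the map is a diffeomorphism.
\end{proof}

Extend the function $\lambda=\lambda(x,\nu,B)$ to all $x\in\R^n$ with distinct entries, by sorting the pairs $(x_k,\nu_k)$ according to $x_k$. Integrating over $\R^n$ in place of $\R^n_<$ absorbs the factor $n!$ in \eqref{eq:def}, and we obtain
\begin{equation}\label{eq:flat}
\Pib_{N,\mathsf u}[E]=\frac1{|\ln(2\varepsilon_N)|^{n}}\int_{\R^n}\dd x\int_{(0,\infty)^n}\dd\nu\int_\R\dd B\ \,\e^{-N\int V\dd L_\lambda}\,\mathbf 1_E(L_\lambda).
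\end{equation}
In the coordinates $(\lambda_1,\dots,\lambda_n,B)$, which have unit Jacobian with respect to $\lambda$, the diffeomorphism leaves $B$ unchanged. Therefore \emph{$\Pib_{N,\mathsf c}[E]$ is given by \eqref{eq:flat} with $B=0$ and no integral over $B$}. Since $|\ln(2\varepsilon_N)|=T+\mathrm O(1)$, the prefactor in \eqref{eq:flat} lies between $C^{-1}T^{-n}$ and $CT^{-n}$.

\subsection{Estimates on the roots}

\begin{lemma}\label{lem:roots}
Let $\lambda=\lambda(x,\nu,B)$ and $b=B-\sum_kx_k$, and let $h_k=h_k(x)$ be as in \eqref{eq:hk}.
\begin{enumerate}
\item[(i)] One has $d(L_\lambda,L_x)\le1/N$ and $\sum_k|x_k|^\theta\le\sum_k|\lambda_k|^\theta$.
\item[(ii)] If $r\ge1$ and $\max_k|\lambda_k|\le r$, then $|b|\le r$ and $\nu_k\le T(h_k)_++2\ln r+\frac\ell2+2$ for all $k$.
\item[(iii)] If $|b|\le R$, and $|x_k|\le R$ and $\nu_k\le Th_k-\ln(4n)$ for all $k$, then $\max_k|\lambda_k|\le R+1$.
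\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $x\in\R^n_<$. By interlacing, the distribution functions of $L_\lambda$ and $L_x$ differ by at most $1/N$. Also $|x_k|\le|\lambda_k|$ if $x_k<0$, and $|x_k|\le|\lambda_{k+1}|$ if $x_k\ge0$, and no eigenvalue is used twice in these comparisons. This proves (i).

Let $Q(z)=\prod_k(z-x_k)$. Then $P^+(x_k)=2\varepsilon_N\upsilon_k(\cosh\nu_k-\upsilon_k)$ and $Q'(x_k)=-\upsilon_k\e^{T(h_k-1)}$, while $\varepsilon_N=\e^{-T-\ell/2}$. The partial fraction expansion of $P^+/Q$ is therefore
\[
\frac{P^+(z)}{Q(z)}=z-b-\sum_{k=1}^n\frac{c_k}{z-x_k},\qquad
c_k=2(\cosh\nu_k-\upsilon_k)\,\e^{-Th_k-\ell/2}>0 .
\]
Evaluating at the two extreme eigenvalues gives
\begin{equation}\label{eq:extreme}
\lambda_N-b=\sum_{k=1}^n\frac{c_k}{\lambda_N-x_k},\qquad
b-\lambda_1=\sum_{k=1}^n\frac{c_k}{x_k-\lambda_1},
\end{equation}
and every term in these sums is positive. We also have $\e^{\nu_k}-2\le2(\cosh\nu_k-\upsilon_k)\le4\e^{\nu_k}$.

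In case (ii), \eqref{eq:extreme} gives $\lambda_1<b<\lambda_N$ and $c_k\le(\lambda_N-b)(\lambda_N-x_k)\le4r^2$. Hence
\[
\e^{\nu_k}\le2+4r^2\e^{Th_k+\ell/2}\le6r^2\e^{T(h_k)_++\ell/2},
\]
which is the claim.

In case (iii), $c_k\le1/n$ for all $k$. If $\lambda_N>R+1$, the first identity in \eqref{eq:extreme} has left side greater than $1$ and right side less than $1$, which is absurd. The second identity excludes $\lambda_1<-R-1$ in the same way.
\end{proof}

\subsection{Lower bound on balls centred at good measures}\label{sec:lowergood}

\begin{defin}
A measure $\mu\in\cM_1(\R)$ is \emph{good} if it has compact support and a bounded density, and if there is $\kappa>0$ such that $h_\mu\ge\kappa$ holds $\mu$-almost everywhere.
\end{defin}

\begin{lemma}\label{lem:lowergood}
Proposition \ref{prop:lower} holds for every good $\mu\in\cX$.
\end{lemma}

\begin{proof}
Let $\varrho$ be the density of $\mu$, and let $x_1,\dots,x_n$ be independent with law $\mu$. Choose $R\ge1$ such that $\mu$ is supported in $[-R,R]$. In the constrained model $\mu$ is centred, with variance $s^2>0$ say, and the Berry--Esseen theorem gives
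\[
\mu^{\otimes n}\Big[\,\Big|\sum_kx_k\Big|\le R\,\Big]\ge\frac{\sqrt{2/\pi}\,R/s-2C+o(1)}{\sqrt n}.
\]
We then take $R$ so large that this probability is at least $n^{-1/2}$ for large $n$.

Fix $\eta\in(0,\frac12)$. After decreasing $\delta$, we may assume that $\int V\dd\sigma\le\int V\dd\mu+\eta$ for all $\sigma\in\cB(\mu,\delta)$ supported in $[-R-1,R+1]$. Almost surely the $x_k$ are distinct and satisfy $|x_k|\le R$, $\varrho(x_k)>0$ and $h_\mu(x_k)\ge\kappa$. Let $G_n$ be the set of such $x$ for which, in addition,
\begin{enumerate}
\item[(a)] $L_x\in\cB(\mu,\delta/2)$;
\item[(b)] $\frac1n\sum_k\ln\frac{h_\mu}{\varrho}(x_k)\ge\int\ln\frac{h_\mu}\varrho\,\dd\mu-\eta$;
\item[(c)] $h_k(x)\ge h_\mu(x_k)-\eta\kappa$ for all $k$;
\item[(d)] in the constrained model, $|\sum_kx_k|\le R$.
\end{enumerate}
Each of (a), (b), (c) fails with probability $\mathrm O(1/n)$. For (a) this follows from Sanov's bound. For (b) it follows from Chebyshev's inequality, since $h_\mu$ and $\varrho\ln^2\varrho$ are bounded on $[-R,R]$ and $h_\mu\ge\kappa$ holds $\mu$-almost everywhere. For (c), write
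\[
h_k(x)-h_\mu(x_k)=\frac2{\ell n}\Big(\sum_{j\ne k}Y_j-U^\mu(x_k)\Big),\qquad Y_j=\ln|x_k-x_j|-U^\mu(x_k).
\]
Given $x_k$, the $Y_j$ are independent and centred. Because $\varrho$ is bounded and compactly supported, their fourth moments and $U^\mu(x_k)$ are bounded uniformly in $x_k$. So $h_k(x)-h_\mu(x_k)$ has fourth moment $\mathrm O(n^{-2})$, and Markov's inequality with a union bound over $k$ applies. In both models we conclude that $\mu^{\otimes n}[G_n]\ge\frac12n^{-1/2}$ for large $n$.

Now restrict the integral \eqref{eq:flat} to
\[
x\in G_n,\qquad 0<\nu_k<(1-2\eta)\,T\,h_\mu(x_k)\quad(k\le n),
\]
and, in the unconstrained model, to the unit interval of values of $B$ where $0<b<1$. Then $|b|\le R$ in both models. By (c), for large $N$,
\[
\nu_k\le T\big(h_\mu(x_k)-2\eta\kappa\big)\le Th_k(x)-T\eta\kappa\le Th_k(x)-\ln(4n).
\]
By Lemma \ref{lem:roots}(iii), $L_\lambda$ is supported in $[-R-1,R+1]$. By Lemma \ref{lem:roots}(i) and (a), it belongs to $\cB(\mu,\delta)$. Integrating out $\nu$ and $B$, and then using (b), we find
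\begin{align*}
\Pib_N[\cB(\mu,\delta)]
&\ge C^{-1}\e^{-N(\int V\dd\mu+\eta)}\,(1-2\eta)^n\int_{G_n}\prod_{k=1}^n\frac{h_\mu(x_k)}{\varrho(x_k)}\,\dd\mu^{\otimes n}(x)\\
&\ge C^{-1}\e^{-N(\int V\dd\mu+\eta)}\,(1-2\eta)^n\,\e^{n(\int\ln(h_\mu/\varrho)\dd\mu-\eta)}\,\mu^{\otimes n}[G_n].
\end{align*}
Hence $\liminf_N\frac1N\ln\Pib_N[\cB(\mu,\delta)]\ge-I[\mu]-2\eta+\ln(1-2\eta)$. Let $\eta\searrow0$.
\end{proof}

\subsection{Lower bound for general measures}

The following lemma is proved in Section \ref{sec:approx}.

\begin{lemma}\label{lem:approx}
If $\mu\in\cX$ and $I[\mu]<\infty$, there are good measures $\mu_p\in\cX$ such that $\mu_p\to\mu$ and $\limsup_pI[\mu_p]\le I[\mu]$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
We may assume that $I[\mu]<\infty$. For large $p$ we have $\cB(\mu_p,\delta/2)\subset\cB(\mu,\delta)$. Apply Lemma \ref{lem:lowergood} to $\mu_p$ and let $p\to\infty$.
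\end{proof}

\section{Upper bound on balls and exponential tightness}

\subsection{Upper bound on the mass function}

\begin{lemma}\label{lem:upper}
Let $M\ge1$ and let $E\subset K_M$ be a Borel set. Put
\[
E_N=\{x\in\R^n:\ L_x\in K_{2M},\ d(L_x,E)\le1/N\}.
\]
Then, in both models,
\begin{equation}\label{eq:upper}
\Pib_N[E]\le C(NM)^{1/\theta}\,\exp\Big\{-N\inf_{\sigma\in E}\int V\dd\sigma\Big\}\int_{E_N}\prod_{k=1}^n\Big((h_k(x))_++C\,\frac{\ln(NM)}N\Big)\dd x .
\end{equation}
\end{lemma}

\begin{proof}
If $L_\lambda\in E$, then $\max_k|\lambda_k|\le r=(NM)^{1/\theta}$, and $x\in E_N$ by Lemma \ref{lem:roots}(i). For fixed $x$, Lemma \ref{lem:roots}(ii) confines $B$ to an interval of length $2r$, and $\nu_k$ to an interval of length $T(h_k)_++C\ln(NM)$. Insert these bounds in \eqref{eq:flat}.
\end{proof}

\subsection{Proof of the upper bound on balls}

We prove Proposition \ref{prop:upper} by applying Lemma \ref{lem:upper} to $E=\cB(\mu,\delta)\cap K_M$. If $\mu\notin K_M$, this set is empty for small $\delta$, so assume that $\mu\in K_M$. For $N>1/\delta$, every $x\in E_N$ satisfies $L_x\in\cB(\mu,2\delta)\cap K_{2M}$. Fix $\eta\in(0,1)$. We bound the potential term, the product and the volume of $E_N$ in turn.

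\medskip
\noindent\emph{The potential.} As $V$ is continuous and bounded below, $\sigma\mapsto\int V\dd\sigma$ is lower semi-continuous. So $\inf_E\int V\dd\sigma\ge\int V\dd\mu-\eta$ for small $\delta$.

\medskip
\noindent\emph{The product.} Set
\[
U_\eta^\sigma(t)=\int\ln(|t-y|+\eta)\,\dd\sigma(y),\qquad H_\eta=\eta+\Big(1+\frac2\ell\,U^\mu_\eta\Big)_+ .
\]
If $\sigma_i\to\mu$ in $K_{2M}$, then $U_\eta^{\sigma_i}\to U_\eta^\mu$ uniformly on $\R$. Indeed, Skorokhod's theorem provides random variables $X_i\to X$ almost surely, with laws $\sigma_i$ and $\mu$, and then
\[
\sup_{t\in\R}\big|U_\eta^{\sigma_i}(t)-U_\eta^\mu(t)\big|\le\mathbb E\,\ln\Big(1+\frac{|X_i-X|}\eta\Big)\longrightarrow0 ,
\]
the bound on the $\theta$-th moments giving uniform integrability. Moreover, by \eqref{eq:hk},
\[
h_k(x)\le1+\frac2\ell\,U_\eta^{L_x}(x_k)+\frac{2|\ln\eta|}{\ell n}.
\]
So, for $\delta$ small and then $N$ large, the $k$-th factor of the product in \eqref{eq:upper} is at most $H_\eta(x_k)$, for all $x\in E_N$ and all $k$. The function $\ln H_\eta$ is continuous and is $o(|t|^\theta)$, so its integral is continuous on $K_{2M}$. After decreasing $\delta$ again, the product is therefore at most $\exp\{n(\int\ln H_\eta\,\dd\mu+\eta)\}$ on $E_N$.

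\medskip
\noindent\emph{The volume.} Let $\gamma$ be the probability measure $Z^{-1}\e^{-\eta|t|^\theta}\dd t$. Since $\sum_k|x_k|^\theta\le2nM$ on $E_N$,
\[
\operatorname{Vol}(E_N)\le Z^n\,\e^{2\eta Mn}\,\gamma^{\otimes n}\big[d(L_x,\mu)\le2\delta\big].
\]
We have $D(\mu\|\gamma)=-\Ent[\mu]+\ln Z+\eta\int|t|^\theta\dd\mu$. Sanov's bound and the lower semi-continuity of relative entropy then give
\[
\lim_{\delta\searrow0}\limsup_{N\to\infty}\frac1N\ln\operatorname{Vol}(E_N)\le\ln Z+2\eta M-D(\mu\|\gamma)\le\Ent[\mu]+2\eta M .
\]

Combining the three bounds,
\[
\lim_{\delta\searrow0}\limsup_{N\to\infty}\frac1N\ln\Pib_N[E]\le-\int V\dd\mu+\int\ln H_\eta\,\dd\mu+\Ent[\mu]+2\eta(M+1).
\]
As $\eta\searrow0$, the $\mu$-integrable functions $\ln H_\eta$ decrease pointwise to $\ln(h_\mu)_+$. By monotone convergence, the right side tends to $-I[\mu]$. \qed

\subsection{Proof of exponential tightness}

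We prove Proposition \ref{prop:tight} by applying Lemma \ref{lem:upper} to the shells $E=K_{m+1}\setminus K_m$, for integers $m\ge1$. On such a shell, $\int V\dd\sigma\ge c_0m-C_0$. For $x\in E_N$ we have $\sum_k|x_k|^\theta\le4nm$. By \eqref{eq:log} and the bound $\ln(1+|t|)\le C(1+|t|^\theta)$, the arithmetic mean of the $n$ factors in \eqref{eq:upper} is at most $Cm$. Their product is thus at most $(Cm)^n$. Furthermore,
\[
\operatorname{Vol}(E_N)\le\e^{4n}\Big(\int_\R\e^{-|t|^\theta/m}\,\dd t\Big)^n\le\big(Cm^{1/\theta}\big)^n .
\]
It follows that
\[
\Pib_N[K_{m+1}\setminus K_m]\le\big(C\,m^{1+1/\theta}\,\e^{-c_0m}\big)^N ,
\]
and this is at most $\e^{-c_0mN/2}$ once $m$ exceeds a constant independent of $N$. Every empirical measure lies in some $K_m$, so summing over $m\ge M$ proves the proposition. \qed

\section{Study of the rate function}

\subsection{Approximation by good measures}\label{sec:approx}

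\begin{proof}[Proof of Lemma \ref{lem:approx}]
Let $\varrho$ be the density of $\mu$. Since $I[\mu]<\infty$, we have $h_\mu>0$ $\mu$-almost everywhere, and $|t|^\theta$, $\ln h_\mu$ and $\ln\varrho$ are $\mu$-integrable. We condition $\mu$ on a set where both $|t|$ and $\varrho(t)$ are bounded, and then apply an affine map close to the identity.

Put $w(t)=|t|+\varrho(t)$. For large integers $p$, define
\[
A_p=\{w\le p\},\qquad m_p=\mu[A_p],\qquad\sigma_p=\mu[\,\cdot\,|A_p],\qquad
\alpha_p=\int_{A_p^c}\Big(1+\frac2\ell\ln(2w)\Big)\dd\mu .
\]
Then $m_p\to1$, and $\alpha_p\to0$ because $(\ln w)_+$ is $\mu$-integrable. If $t\in A_p$ and $y\notin A_p$, then $|t-y|\le p+|y|\le2w(y)$. Hence, for $\mu$-almost every $t\in A_p$,
\[
m_p\,h_{\sigma_p}(t)=\int_{A_p}\Big(1+\frac2\ell\ln|t-y|\Big)\dd\mu(y)\ge h_\mu(t)-\alpha_p ,
\]
and so $h_{\sigma_p}(t)\ge h_\mu(t)-\alpha_p/m_p$.

Let $\mu_p$ be the image of $\sigma_p$ under $\phi_p(t)=s_p(t-z_p)$, where
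\[
\frac2\ell\ln s_p=\frac{\alpha_p}{m_p}+\frac1p .
\]
We take $z_p=0$ in the unconstrained model and $z_p=\int t\,\dd\sigma_p(t)$ in the constrained model. In both cases $\mu_p\in\cX$, $s_p\to1$ and $z_p\to0$, so $\mu_p\to\mu$. For $\mu$-almost every $t\in A_p$,
\[
h_{\mu_p}(\phi_p(t))=h_{\sigma_p}(t)+\frac2\ell\ln s_p\ge h_\mu(t)+\frac1p ,
\]
and the density of $\mu_p$ at $\phi_p(t)$ is $\varrho(t)/(s_pm_p)$. Thus $\mu_p$ is good, and
\[
I[\mu_p]\le\frac1{m_p}\int_{A_p}\big(V\circ\phi_p-\ln h_\mu+\ln\varrho\big)\,\dd\mu-\ln(s_pm_p).
\]
By (V), $|V(\phi_p(t))|\le C(1+|t|^\theta)$ for large $p$. The right side therefore tends to $I[\mu]$ by dominated convergence.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{Lower semi-continuity and level sets}

\begin{proof}[Proof of Proposition \ref{prop:good}]
Let $\mu\in\cX$. By the lower bound of Theorem \ref{thm:main} and Proposition \ref{prop:tight}, for every large integer $M$,
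\[
-\inf_{\cB(\mu,\delta)\cap\cX}I\le\max\Big\{\limsup_{N\to\infty}\frac1N\ln\Pib_N[\cB(\mu,\delta)\cap K_M],\ -\frac{c_0M}2\Big\}.
\]
Let $\delta\searrow0$, using Proposition \ref{prop:upper}, and then let $M\to\infty$. This shows that $I$ is lower semi-continuous at $\mu$.

The lower bound for the open set $\cX\setminus K_M$ and Proposition \ref{prop:tight} give $I\ge c_0M/2$ on that set. So each level set of $I$ is a closed subset of some compact set $K_M\cap\cX$. In particular $I$ attains its infimum, which is therefore not $-\infty$. Finally, the uniform law $\mu$ on $[-\e,\e]$ is centred and satisfies $U^\mu\ge U^\mu(0)=0$, so $I[\mu]<\infty$.
\end{proof}

\end{document}
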